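\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.41cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ii}{\mathrm i}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE UNIQUENESS OF THE\\[2mm]
INVARIANT STATE ON NONCOMMUTATIVE TORI}\\[6mm]
Claude. Autonomous unpublished manuscript\\[6mm]
\end{center}

\begin{abstract}
Let $h/2\pi$ be irrational and let $\sigma$ be an integer-valued, non-degenerate,
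skew-symmetric bilinear form on $\Z^{2g}$. Bambozzi, Murro and Pinamonti showed
that the trace is the only $\Sp(\Z^{2g},\sigma)$-invariant state on the
corresponding twisted group $*$-algebra. We deduce their theorem, for all $g$ and
$\sigma$ at once, from the Cauchy--Schwarz inequality and a geometric sum.
\end{abstract}

\section*{Introduction}

A compact group acting ergodically on a unital $C^*$-algebra preserves exactly one
state, and by a theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{HLS} this
state is a trace. Without compactness there may be many invariant states, and
uniqueness has to be decided case by case. The symplectic group acting on a
noncommutative torus is a basic example, which also occurs in Abelian
Chern--Simons theory \cite{DMS}.

For the two-dimensional torus and almost every deformation parameter, invariance
under one hyperbolic matrix already singles out the trace, see \cite{NT} and
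\cite[Section 11.5]{NS}. Bambozzi, Murro and Pinamonti \cite{BMP} obtained
uniqueness for every irrational parameter, under the whole symplectic group.
Bambozzi and Murro \cite{BM} then extended this to certain Abelian groups which
need not be finitely generated.

Here we give a short, self-contained proof of the theorem of \cite{BMP}. Two ideas
are taken from that paper. The first is that two shears, together with a factorial
which ensures divisibility, produce a rectangular array inside a single orbit. The
second is that parallel lines of this array have the same differences but
different commutation phases, so that averaging over the lines cancels
off-diagonal terms. The array is finite in one direction and infinite in the
other. In \cite{BMP} the average is taken in the finite direction. The spacing of
the array must then be tuned to bring the phases close to roots of unity, and the
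resulting errors must be followed through a determinant.

Our observation is that one should \emph{sum in the finite direction and average
in the infinite one}. The off-diagonal terms then disappear in the limit for the
same reason as in the classical proof that an irrational rotation algebra has a
unique trace \cite[Section VI.1]{Dav}. No Diophantine approximation, Gram matrix
or determinant estimate is needed. Writing the shears as transvections also makes
the normal form of $\sigma$, the reduction to $g=1$ and the classification of
orbits unnecessary.

Section \ref{sec:tori} fixes the notation and constructs the array. The theorem is
stated and proved in Section \ref{sec:states}.

\section{Noncommutative tori and symplectic orbits}\label{sec:tori}

Throughout, $h$ is a real number with $h/2\pi$ irrational, $g\geq1$, and
$\sigma:\Z^{2g}\times\Z^{2g}\to\Z$ is bilinear and skew-symmetric. We assume
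that $\sigma$ is non-degenerate: for each $m\neq0$ there is a $v$ with
$\sigma(v,m)\neq0$.

\begin{defn}
The \emph{algebraic noncommutative torus} $\cA=\cA^h_{g,\sigma}$ is the complex
$*$-algebra with linear basis $\{W_m\}_{m\in\Z^{2g}}$, unit $W_0$ and relations
\begin{equation}\label{eq:weyl}
W_nW_m=e^{\ii h\sigma(n,m)}W_{n+m}\,,\qquad W_m^*=W_{-m}\,.
\end{equation}
\end{defn}

The group $\Sp(\Z^{2g},\sigma)$ of automorphisms of $\Z^{2g}$ preserving $\sigma$
acts on $\cA$ through the $*$-automorphisms $\Phi_\Theta(W_m)=W_{\Theta m}$. All we
need to know about its orbits is the following.

\begin{prop}\label{prop:orbit}
For every $m\neq0$ there is a $w\in\Z^{2g}$ such that $c:=\sigma(w,m)\neq0$ and
the $\Sp(\Z^{2g},\sigma)$-orbit of $m$ contains
\[
(1+tkc)\,m+kw\qquad\text{for all } t,k\in\Z\,.
\]
\end{prop}

\begin{proof}
For $u\in\Z^{2g}$ and $t\in\Z$ consider the transvection
$T_u^t x:=x+t\sigma(u,x)u$. Since $\sigma(u,u)=0$, it has inverse $T_u^{-t}$ and
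\[
\sigma(T_u^tx,T_u^ty)
=\sigma(x,y)+t\sigma(u,y)\sigma(x,u)+t\sigma(u,x)\sigma(u,y)=\sigma(x,y)\,,
\]
so $T_u^t\in\Sp(\Z^{2g},\sigma)$. Choose $v$ with $\sigma(v,m)\neq0$ and put
$w:=\sigma(v,m)v$. Then $c=\sigma(v,m)^2\neq0$ and
\[
T_m^{-t}\,T_v^k\,m=T_m^{-t}(m+kw)=(1+tkc)\,m+kw\,.\qedhere
\]
\end{proof}

\section{Invariant states}\label{sec:states}

\begin{defn}
A \emph{state} on $\cA$ is a linear functional $\omega$ with $\omega(W_0)=1$ and
$\omega(\fa^*\fa)\geq0$ for all $\fa\in\cA$. It is
\emph{$\Sp(\Z^{2g},\sigma)$-invariant} if $\omega\circ\Phi_\Theta=\omega$ for all
$\Theta\in\Sp(\Z^{2g},\sigma)$.
\end{defn}

No continuity is assumed, so what follows applies also to states on the
$C^*$-completion of $\cA$, by restriction and density.

\begin{thm}[\cite{BMP}]\label{thm:main}
The algebra $\cA^h_{g,\sigma}$ has exactly one $\Sp(\Z^{2g},\sigma)$-invariant
state, namely the trace $\tau$ given by $\tau(W_0)=1$ and $\tau(W_m)=0$ for
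$m\neq0$.
\end{thm}

The proof uses two elementary facts. For any state $\omega$, the Cauchy--Schwarz
inequality for the positive semidefinite form $(\fb,\fa)\mapsto\omega(\fb^*\fa)$,
with $\fb=W_0$, gives
\begin{equation}\label{eq:CS}
|\omega(\fa)|^2\leq\omega(\fa^*\fa)\,.
\end{equation}
For $z\in\C$ with $|z|=1$ and $z\neq1$, summing the geometric series gives
\begin{equation}\label{eq:geom}
\Big|\frac1J\sum_{j=1}^Jz^j\Big|\leq\frac{2}{J\,|1-z|}\longrightarrow0
\qquad\text{as } J\to\infty\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functional $\tau$ is invariant, and it is a state because
$\tau(\fa^*\fa)=\sum_m|\alpha_m|^2$ for $\fa=\sum_m\alpha_mW_m$.

Now let $\omega$ be an invariant state and let $m\neq0$. Take $w$ and $c$ from
Proposition \ref{prop:orbit}, fix an integer $N\geq1$, and for $j\geq1$ set
\[
r_j:=1+jc\,N!\,,\qquad \fa_j:=\sum_{k=1}^N W_{r_jm+kw}\,.
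\]
Each $r_jm+kw$ with $1\leq k\leq N$ lies in the orbit of $m$, by Proposition
\ref{prop:orbit} with $t=jN!/k$. Hence $\omega(\fa_j)=N\omega(W_m)$, and
\eqref{eq:CS} and \eqref{eq:weyl} yield
\begin{equation}\label{eq:key}
N^2\,|\omega(W_m)|^2\ \leq\ \omega(\fa_j^*\fa_j)\ =\
N+\sum_{\substack{1\leq k,l\leq N\\ k\neq l}}
e^{\ii h(l-k)c\,r_j}\;\omega\big(W_{(l-k)w}\big)\,.
\end{equation}
The $(k,l)$-term of the last sum is a constant independent of $j$ times $z^j$,
where $z=e^{\ii h(l-k)c^2N!}$. Since $h/2\pi$ is irrational, $z\neq1$. Average
\eqref{eq:key} over $j=1,\dots,J$ and let $J\to\infty$. By \eqref{eq:geom} each of
these finitely many terms tends to zero, and we are left with
\[
|\omega(W_m)|^2\leq\frac1N\,.
\]
As $N$ is arbitrary, $\omega(W_m)=0$. Therefore $\omega=\tau$.
\end{proof}

\begin{rmk}
The same argument shows that $\tau$ is the only state invariant under a given
subgroup $\Gamma$ of finite index in $\Sp(\Z^{2g},\sigma)$. Indeed, choose
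$q\geq1$ with $T_v^q,T_m^q\in\Gamma$. The $\Gamma$-orbit of $m$ contains
$T_m^{-qt}T_v^{qk}m=(1+tkq^2c)\,m+kqw$ for all $t,k\in\Z$, so the proof applies to
$\fa_j=\sum_{k=1}^NW_{r_jm+kqw}$ with $r_j=1+jq^2c\,N!$.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{BM} F.~Bambozzi and S.~Murro,
\emph{On the uniqueness of invariant states},
Adv. Math. \textbf{376} (2021), 107445; arXiv:1906.09766.

\bibitem{BMP} F.~Bambozzi, S.~Murro and N.~Pinamonti,
\emph{Invariant states on noncommutative tori},
Int. Math. Res. Not. IMRN (2021); arXiv:1802.02487.

\bibitem{DMS} C.~Dappiaggi, S.~Murro and A.~Schenkel,
\emph{Non-existence of natural states for Abelian Chern--Simons theory},
J. Geom. Phys. \textbf{116} (2017), 119--123.

\bibitem{Dav} K.~R.~Davidson,
\emph{$C^*$-Algebras by Example},
Fields Institute Monographs 6, American Mathematical Society, 1996.

\bibitem{HLS} R.~H{\o}egh-Krohn, M.~B.~Landstad and E.~St{\o}rmer,
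\emph{Compact ergodic groups of automorphisms},
Ann. of Math. \textbf{114} (1981), 75--86.

\bibitem{NT} H.~Narnhofer and W.~Thirring,
\emph{$C^*$-dynamical systems that are asymptotically highly anticommutative},
Lett. Math. Phys. \textbf{35} (1995), 145--154.

\bibitem{NS} S.~Neshveyev and E.~St{\o}rmer,
\emph{Dynamical Entropy in Operator Algebras},
Springer, 2006.

\end{thebibliography}

\end{document}
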